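\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}
\title[Asymptotic equivalence]{Asymptotic Equivalence for Nonparametric
Regression\\ without the Hungarian Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\dots,X_n$ be independent with densities $p(x,f(i/n))$, where $p$ is a
regular one-parameter family and $f$ lies in a H\"older ball of exponent
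$\beta>1/2$. Grama and Nussbaum proved that this experiment is asymptotically
equivalent, in Le Cam's sense, to the Gaussian regression
$Y_i=\Gamma(f(i/n))+\varepsilon_i$, where $\Gamma'$ is the square root of the
Fisher information. Their proof relies on a functional
Koml\'os--Major--Tusn\'ady theorem. We give a short proof, for all $\beta>1/2$
and under slightly weaker assumptions, which uses no strong approximation
theorem for sums. Each score is embedded in a Brownian motion of its own, the
Brownian motions are mixed by an explicit orthogonal matrix, and the
likelihoods are compared by Girsanov's formula.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that an unknown function $f$ on $[0,1]$ is observed as
\begin{equation}\label{eq:location}
X_i=f(i/n)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the errors are i.i.d.\ with a smooth density of Fisher information $1$.
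One expects that for large $n$ the shape of this density is irrelevant, so that
the errors might as well be standard normal. More generally, let $X_i$ have
density $p(x,f(i/n))$, where the family $p(x,\theta)$ has Fisher information
$I(\theta)$. The corresponding Gaussian model is
\begin{equation}\label{eq:gauss}
Y_i=\Gamma(f(i/n))+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with $\Gamma'=\sqrt{I}$ and i.i.d.\ standard normal $\varepsilon_i$. Grama and
Nussbaum \cite[Theorem 3.2]{GN} showed that the Le Cam distance between the two
models tends to zero when $f$ ranges over a H\"older ball of exponent
$\beta>1/2$. Their theorem followed the results of Brown and Low \cite{BL} on
Gaussian regression, of Nussbaum \cite{N} on density estimation, and their own
work \cite{GN98} on exponential families. The purpose of this paper is to give a
simpler proof of it.

The difficulty lies in coupling the scores of the observations with normal
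variables so that all smoothly weighted sums are close. In \cite{GN} this is done
by a functional Hungarian construction, whose proof occupies the separate paper
\cite{GNH}. To apply it, the sample is cut into blocks, the log-likelihood of
each block is expanded with polynomial tail bounds for the remainder, the scores
are truncated and their variances repaired, and moderate deviation bounds are
used to return from log-likelihoods to likelihoods. We know of no other proof in
this generality. Brown, Carter, Low and Zhang \cite{BCLZ04} use dyadic quantile
couplings in the Poisson and density models. Grama and Neumann \cite{GNe} use a
Skorokhod embedding for autoregression and for regression with non-Gaussian
errors, and obtain local equivalence for $\beta>5/2$.

Our argument runs as follows. Write the score of the $i$-th observation as
$B_i(T_i)$, where $B_1,\dots,B_n$ are independent Brownian motions and $T_i$ is
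a stopping time. Near a fixed regression function, observing $X_i$ is almost the
same as observing $B_i$, with an unknown drift, until time $T_i$. At each instant
$u$ we then face a \emph{Gaussian} regression on the random design
$\{i:T_i\ge u\}$. An orthogonal change of coordinates, which maps one weighted
Haar basis to another, replaces this design by its expectation. The cost is a
change of drift, which Girsanov's formula converts into a relative entropy. To
bound it we need only that a sum of independent Bernoulli variables has variance
at most its mean. The blocks, the expansion of the log-likelihood, the moderate
deviation bounds and the Hungarian construction all disappear.

Several ingredients come from earlier work. Eldan, Mikulincer and Zhai
\cite{EMZ} prove central limit theorems by embedding each summand in its own
Brownian motion and replacing the random diffusion coefficient by the root of its
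mean square; our construction is a multiscale version of that idea. For Gaussian
regression with random design, a Haar decomposition was used by Brown, Cai, Low
and Zhang \cite{BCLZ02}, and a triangular isometry between the empirical and the
theoretical scalar products by Rei{\ss} \cite{R}. Our bases are the unbalanced
Haar bases of Girardi and Sweldens \cite{GS}. The comparison of experiments
through coupled likelihoods and the globalization by sample splitting follow
\cite{N} and \cite{GN}. What is new here is to apply the random design isometry
at every instant of the embedding.

Section \ref{sec:background} recalls the Le Cam distance, Section
\ref{sec:results} states the results, and Section \ref{sec:examples} illustrates
them. The orthogonal matrix is built in Section \ref{sec:rotation}. The local and
the global theorem are proved in Sections \ref{sec:local} and \ref{sec:global}.
The Appendix lists the standard facts that we use. No result of \cite{GN} or
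\cite{GNH} enters the proofs.

\section{Background on asymptotic equivalence}\label{sec:background}

As in \cite{GN}, sample spaces are Polish and carry their Borel $\sigma$-fields.
Write $\|P-Q\|_{\mathrm{TV}}=\sup_F|P(F)-Q(F)|$. For experiments
$\cE=(P_f)_{f\in\Sigma}$ and $\cG=(Q_f)_{f\in\Sigma}$, the deficiency and the Le
Cam distance are
\[
\delta(\cE,\cG)=\inf_K\sup_{f\in\Sigma}\|KP_f-Q_f\|_{\mathrm{TV}},\qquad
\Delta(\cE,\cG)=\max\{\delta(\cE,\cG),\delta(\cG,\cE)\},
\]
where $K$ runs over Markov kernels from the first sample space to the second.
Composing kernels shows that $\Delta$ satisfies the triangle inequality. Two
sequences of experiments are \emph{asymptotically equivalent} if
$\Delta(\cE^n,\cG^n)\to0$. See \cite{LY} for the decision-theoretic meaning of
this notion.

\section{Formulation of the results}\label{sec:results}

\subsection{The parametric model}
Let $\Theta\subset\R$ be an interval with nonempty interior, bounded or not. Let
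$P_\theta$, $\theta\in\Theta$, be probability measures on a Polish space
$\mathcal X$, with densities $p(x,\theta)$ relative to a $\sigma$-finite measure
$\mu$. Each density is assumed positive $\mu$-a.e. Put
$s(\theta)=\sqrt{p(\cdot,\theta)}\in L^2(\mu)$.

\subsection{The nonparametric model}
Fix $L>0$ and $\beta>1/2$, and write $\beta=\beta_0+\beta_1$ with $\beta_0$ an
integer and $0<\beta_1\le1$. The H\"older ball $\mathcal H(\beta,L)$ consists of
the functions $f:[0,1]\to\R$ with
\[
\|f\|_\infty\le L,\qquad
|f^{(\beta_0)}(t)-f^{(\beta_0)}(t')|\le L|t-t'|^{\beta_1}\quad(t,t'\in[0,1]).
\]
The parameter set $\Sigma$ consists of those $f\in\mathcal H(\beta,L)$ that take
values in $\Theta$. In the experiment $\cE^n=(P^n_f)_{f\in\Sigma}$ one observes
independent variables $X_i$ with laws $P_{f(i/n)}$, $i=1,\dots,n$.

\subsection{Regularity assumptions}
\begin{description}
\item[R1] There are $\delta_1\in(\frac1{2\beta},1)$, $\epsilon_0>0$, $C<\infty$
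and a map $\dot s:\Theta\to L^2(\mu)$ such that, for $\theta,\theta'\in\Theta$
with $|\theta'-\theta|\le\epsilon_0$,
\[
\|s(\theta')-s(\theta)-(\theta'-\theta)\dot s(\theta)\|_{L^2(\mu)}
\le C|\theta'-\theta|^{1+\delta_1}.
\]
\end{description}
The score is $\dot l(\cdot,\theta)=2\dot s(\theta)/s(\theta)$. Differentiating
$\|s(\theta)\|_{L^2(\mu)}^2=1$ shows that it has mean zero under $P_\theta$. Its
variance is the Fisher information $I(\theta)=4\|\dot s(\theta)\|^2_{L^2(\mu)}$.
\begin{description}
\item[R2] For some $\delta_2>\frac{2\beta+1}{2\beta-1}$,
$\ \sup_{\theta\in\Theta}\int|\dot l(x,\theta)|^{2\delta_2}P_\theta(dx)<\infty$.
\item[R3] $0<I_{\min}\le I(\theta)\le I_{\max}<\infty$ for all $\theta\in\Theta$.
\end{description}
Apply (R1) to $(\theta,\theta')$ and to $(\theta',\theta)$ and add the two
remainders. This gives
$\|\dot s(\theta')-\dot s(\theta)\|_{L^2(\mu)}\le2C|\theta'-\theta|^{\delta_1}$
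for $|\theta'-\theta|\le\epsilon_0$, so $\sqrt I$ satisfies a H\"older condition
of exponent $\delta_1$. Let $\Gamma$ be any primitive of $\sqrt I$ on $\Theta$.
Then
\begin{equation}\label{eq:Gamma}
\bigl|\Gamma(\theta')-\Gamma(\theta)-(\theta'-\theta)\sqrt{I(\theta)}\bigr|
\le4C|\theta'-\theta|^{1+\delta_1},\qquad|\theta'-\theta|\le\epsilon_0.
\end{equation}
We denote by $\cG^n$ the experiment \eqref{eq:gauss} with $f\in\Sigma$.

\subsection{Local result}
Fix a real number $k\ge1$ and put
\begin{equation}\label{eq:r}
r_n=n^{-\beta/(2\beta+1)}(\log n)^k,\qquad
q_n=nr_n^{2+1/\beta}=(\log n)^{k(2+1/\beta)}.
\end{equation}
Let $A$ be the set of all indices in $\{1,\dots,n\}$, the set of odd ones, or the
set of even ones. We write $\cE^n_A$ and $\cG^n_A$ for the experiments in which
only the observations with $i\in A$ are kept. For $g\in\Sigma$, let $\cE^n_A(g)$
and $\cG^n_A(g)$ be their restrictions to the parameter set
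$\{f\in\Sigma:\|f-g\|_\infty\le r_n\}$.

\begin{theorem}\label{thm:local}
Let $\beta>1/2$ and assume \textup{(R1)--(R3)}. There is $\eta>0$ such that, for
each of the three choices of $A$,
\[
\sup_{g\in\Sigma}\Delta\bigl(\cE^n_A(g),\cG^n_A(g)\bigr)=O(n^{-\eta}).
\]
\end{theorem}

\subsection{Global result}
The conditions above are local in $\theta$ and do not even make $\theta$
identifiable. As in \cite{GN}, the global theorem assumes a preliminary
estimator.
\begin{description}
\item[G1] There are $c_0\ge0$, a sequence
$\gamma_n=O\bigl((\log n/n)^{\beta/(2\beta+1)}(\log n)^{c_0}\bigr)$ and
estimators $\hat f_n:\mathcal X^n\to\Sigma$ such that
\[
\sup_{f\in\Sigma}P^n_f\bigl(\|\hat f_n-f\|_\infty\ge\gamma_n\bigr)\to0.
\]
\end{description}

\begin{theorem}\label{thm:global}
Let $\beta>1/2$ and assume \textup{(R1)--(R3)} and \textup{(G1)}. Then
\[
\Delta(\cE^n,\cG^n)\to0\qquad\text{as }n\to\infty.
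\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:global} contains \cite[Theorem 3.2]{GN}. Condition (R2) of that
paper asks for our moment bound, and also for the same bound on the difference
quotients $2(s(\theta')/s(\theta)-1)/(\theta'-\theta)$, which we do not need. Its
condition (G2), a H\"older condition on $I$, need not be assumed, since
\eqref{eq:Gamma} follows from (R1). For $\beta\le1/2$ asymptotic equivalence
results of this kind generally fail; see \cite{BZ}.
\end{remark}

Theorem \ref{thm:local} is proved by three comparisons of likelihoods on one
probability space.
\begin{itemize}
\item The observations are replaced, one by one, by stopped Brownian motions with
drift (Lemma \ref{lem:12}).
\item The stopped Brownian motions are replaced by a Gaussian shift (Lemma
\ref{lem:23}). This is the main step.
\item The mean of the Gaussian shift is adjusted to that of \eqref{eq:gauss}
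(Lemma \ref{lem:34}).
\end{itemize}
Theorem \ref{thm:global} follows by using each half of the sample to localize the
other half.

\section{Examples}\label{sec:examples}

\subsection{Location type regression model}
For $p(x,\theta)=p(x-\theta)$ the law of the score does not depend on $\theta$.
The information $I$ is constant, we may take $\Gamma(\theta)=\theta\sqrt I$, and
(R2) reads $\int|p'/p|^{2\delta_2}p<\infty$. Under the assumptions of Theorem
\ref{thm:global}, the errors in \eqref{eq:location} can thus be replaced by
$N(0,1/I)$ errors. The stopping times $T_i$ of our construction are i.i.d.\ in
this case. For standard normal errors one can take $T_i=1$, and the construction
returns $Y_i=X_i$.

\subsection{Binary response model}
Let $P_\theta$ be the Bernoulli law, with $\Theta$ a compact subinterval of
$(0,1)$. Conditions (R1)--(R3) are immediate and
$\Gamma(\theta)=2\arcsin\sqrt\theta$; for preliminary estimators see \cite{GN98}.
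The score takes the two values $-1/(1-\theta)$ and $1/\theta$. The stopping time
is the first time at which Brownian motion reaches one of them.

\section{A rotation between weighted Haar bases}\label{sec:rotation}

This section is deterministic. Form a binary tree with root $D_0=\{1,\dots,m\}$
by cutting each node $D$ with at least two elements into two intervals $D',D''$
whose sizes differ by at most one. Let $\cD_j$ be the set of nodes of depth $j$,
where $0\le j\le J=\lceil\log_2m\rceil$. The nodes in $\cD_j$ are disjoint, there
are at most $2^j$ of them, and each has at most $\lceil m2^{-j}\rceil$ elements.

For weights $w\in[0,\infty)^m$ and $h\in\R^m$, write $w(D)=\sum_{i\in D}w_i$, and
let $\sqrt w\,h$ be the vector with entries $\sqrt{w_i}\,h_i$. The Euclidean norm
is $|\cdot|$. Put
\[
\omega_0(h)=\max_i|h_i|,\qquad
\omega_j(h)=\max_{D\in\cD_{j-1}}\ \max_{i,i'\in D}|h_i-h_{i'}|\quad(1\le j\le J).
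\]

\begin{lemma}\label{lem:rotation}
For $w,\nu\in[0,\infty)^m$ there is an orthogonal $m\times m$ matrix
$O=O(w,\nu)$, a Borel function of $(w,\nu)$, such that for every $h\in\R^m$
\[
\bigl|\sqrt w\,h-O(\sqrt\nu\,h)\bigr|\le
2\sum_{j=0}^J\omega_j(h)\Bigl(\sum_{D\in\cD_j}d_D^2\Bigr)^{1/2},
\qquad d_D=\sqrt{w(D)}-\sqrt{\nu(D)}.
\]
\end{lemma}

\begin{proof}
\emph{The matrix.} For each internal node $D$, define a unit vector
$(a^w_D,b^w_D)$ by
\[
\bigl(\sqrt{w(D')},\sqrt{w(D'')}\bigr)=\sqrt{w(D)}\,(a^w_D,b^w_D),
\]
taking $(1,0)$ if $w(D)=0$. Let $e^w_{\{i\}}$ be the $i$-th coordinate vector, and
define recursively
\[
e^w_D=a^w_De^w_{D'}+b^w_De^w_{D''},\qquad
\varphi^w_D=b^w_De^w_{D'}-a^w_De^w_{D''}.
\]
Each step replaces an orthonormal pair by another pair with the same span. Hence
$e^w_{D_0}$ and the vectors $\varphi^w_D$ form an orthonormal basis of $\R^m$. By
induction, $e^w_D$ and $\varphi^w_D$ are supported in $D$, and
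$\sqrt w\,\one_D=\sqrt{w(D)}\,e^w_D$. Define $O$ by
\[
Oe^\nu_{D_0}=e^w_{D_0},\qquad O\varphi^\nu_D=\varphi^w_D\quad(D\text{ internal}).
\]
It is orthogonal and Borel in $(w,\nu)$. Write $Mh=\sqrt w\,h-O(\sqrt\nu\,h)$.
The map $M$ is linear and $|M\one_{D_0}|=|d_{D_0}|$.

\emph{One Haar function.} Fix an internal node $D$ and abbreviate
\[
(a,b)=(a^\nu_D,b^\nu_D),\quad(\tilde a,\tilde b)=(a^w_D,b^w_D),\quad
x=\sqrt{w(D)},\quad y=\sqrt{\nu(D)}.
\]
Let $\psi_D=b^2\one_{D'}-a^2\one_{D''}$ and
\[
\rho=|x(\tilde a,\tilde b)-y(a,b)|=(d_{D'}^2+d_{D''}^2)^{1/2}.
\]
Then $\sqrt\nu\,\psi_D=yab\,\varphi^\nu_D$. So the vectors $\sqrt w\,\psi_D$ and
$O(\sqrt\nu\,\psi_D)$ lie in the span of the orthonormal pair
$(e^w_{D'},-e^w_{D''})$, with coordinates
\[
(b^2x\tilde a,\ a^2x\tilde b)\qquad\text{and}\qquad yab\,(\tilde b,\tilde a)
\]
respectively. Compare both with the point $(b^2ya,\,a^2yb)=yab\,(b,a)$. The first
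is within $\rho$ of it. Since $ab\le1/2$ and $|x-y|\le\rho$, the distance to the
second is at most
\[
\tfrac12\,y\,|(\tilde a,\tilde b)-(a,b)|\le\tfrac12\bigl(|y-x|+\rho\bigr)\le\rho.
\]
Thus $M\psi_D$ is supported in $D$, and
\begin{equation}\label{eq:onehaar}
|M\psi_D|^2\le4(d_{D'}^2+d_{D''}^2).
\end{equation}

\emph{Summation.} Define averages by $\bar h_{\{i\}}=h_i$ and
$\bar h_D=(a^\nu_D)^2\bar h_{D'}+(b^\nu_D)^2\bar h_{D''}$. The function
$(\bar h_{D'}-\bar h_{D''})\psi_D$ equals $\bar h_{D'}-\bar h_D$ on $D'$ and
$\bar h_{D''}-\bar h_D$ on $D''$. Telescoping along the branches gives
\[
h=\bar h_{D_0}\one_{D_0}+\sum_{D\text{ internal}}(\bar h_{D'}-\bar h_{D''})\psi_D.
\]
Here $|\bar h_{D_0}|\le\omega_0(h)$, and
$|\bar h_{D'}-\bar h_{D''}|\le\omega_j(h)$ for $D\in\cD_{j-1}$. Apply $M$. The
vectors $M\psi_D$ of a given depth have disjoint supports, so they are
orthogonal. The lemma follows from \eqref{eq:onehaar} and the triangle inequality
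over the depths.
\end{proof}

\section{Proof of the local result}\label{sec:local}

From now on $n$ is large, and $C,c$ denote positive constants that do not depend
on $n$, $A$, $f$ or $g$. Write $r=r_n$. The inequality for $\delta_2$ in (R2)
allows us to choose $\kappa$ with
\[
\frac1{\beta(\delta_2-1)}<\kappa<1-\frac1{2\beta}.
\]
The Brownian motions will run until time $\tau=r^{-\kappa}$. Note that
$\tau\ge1$ and $r^2\tau\le1$. All errors will be bounded in terms of
\[
R_n=nr^{2+2\delta_1}+nr^2\tau^{1-\delta_2}+nr^4\tau^2(\log n)^2.
\]
By \eqref{eq:r},
\begin{equation}\label{eq:R}
R_n=q_n\bigl(r^{2\delta_1-1/\beta}+r^{\kappa(\delta_2-1)-1/\beta}
+r^{2-1/\beta-2\kappa}(\log n)^2\bigr)=O(n^{-2\eta})
\end{equation}
for some $\eta>0$, because the three exponents of $r$ are positive.

\subsection{Construction of the likelihoods on one probability space}
Let $t_1<\dots<t_m$ be the points $i/n$, $i\in A$, and renumber the observations
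accordingly. Thus $m\le n$ and $t_{i+1}-t_i\le2/n$. Fix $g\in\Sigma$ and put
$\theta_i=g(t_i)$.

Take independent standard Brownian motions $B_1,\dots,B_m$. By Theorem
\ref{thm:sk} and (R2), there is a stopping time $T_i$ of $B_i$ such that
$B_i(T_i)$ has the law of $\dot l(\cdot,\theta_i)$ under $P_{\theta_i}$, and
\[
\bE T_i=I(\theta_i),\qquad\bE T_i^{\delta_2}\le C.
\]
Given $B_i$, draw $X_i$ from the law $P_{\theta_i}$ conditioned on the score
taking the value $B_i(T_i)$. We obtain independent pairs $(B_i,X_i)$ on a
probability space $(\Omega,\bP)$, such that $X_i$ has law $P_{\theta_i}$ and
$\dot l(X_i,\theta_i)=B_i(T_i)$ a.s. We write $\|\cdot\|_2$ for the norm of
$L^2(\bP)$. Put $S_i=T_i\wedge\tau$ and $\sigma_i^2=\bE S_i>0$. By It\^o's
isometry,
\begin{equation}\label{eq:trunc}
\|B_i(T_i)-B_i(S_i)\|_2^2=I(\theta_i)-\sigma_i^2=\bE(T_i-\tau)_+
\le C\tau^{1-\delta_2}.
\end{equation}

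For $0\le u\le\tau$ define
\[
w_i(u)=\one\{u\le T_i\},\qquad\nu_i(u)=\bP(u\le T_i),\qquad
O_u=O\bigl(w(u),\nu(u)\bigr).
\]
The process $O_u$ is predictable for the filtration of $B=(B_1,\dots,B_m)$, and
its values are orthogonal matrices. By L\'evy's characterization,
$W=\int_0^{\cdot}O_u^{\top}dB(u)$ is a standard Brownian motion in $\R^m$. Since
$\nu_i$ is deterministic and $\int_0^\tau\nu_i(u)\,du=\sigma_i^2$, the variables
\[
Z_i=\frac1{\sigma_i}\int_0^\tau\sqrt{\nu_i(u)}\,dW_i(u),\qquad i=1,\dots,m,
\]
are i.i.d.\ standard normal. With $Y_i=\Gamma(\theta_i)+Z_i$, we have coupled the
observations $(X_i)$ and $(Y_i)$ of the two experiments at the parameter $g$. The
coupling depends on $g$ only.

Now let $f\in\Sigma$ with $\|f-g\|_\infty\le r$, and put
\begin{gather*}
h_i=f(t_i)-g(t_i),\qquad\lambda_i=\Gamma(f(t_i))-\Gamma(g(t_i)),\\
U(u)=\sqrt{w(u)}\,h,\qquad V(u)=O_u\bigl(\sqrt{\nu(u)}\,h\bigr).
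\end{gather*}
With the stochastic exponential $\Exp$ of \eqref{eq:Exp}, consider four positive
random variables of mean one:
\begin{align*}
\Lambda^{(1)}&=\prod_i\frac{p(X_i,\theta_i+h_i)}{p(X_i,\theta_i)},\\
\Lambda^{(2)}&=\prod_i\exp\bigl(h_iB_i(S_i)-\tfrac12h_i^2S_i\bigr)=\Exp(U),\\
\Lambda^{(3)}&=\prod_i\exp\bigl(h_i\sigma_iZ_i-\tfrac12h_i^2\sigma_i^2\bigr)=\Exp(V),\\
\Lambda^{(4)}&=\prod_i\exp\bigl(\lambda_iZ_i-\tfrac12\lambda_i^2\bigr).
\end{align*}
The identity for $\Lambda^{(3)}$ holds because
$V\cdot dB=(\sqrt\nu\,h)\cdot dW$ and $|V|=|\sqrt\nu\,h|$. The variables
$\Lambda^{(1)}$ and $\Lambda^{(4)}$ are the likelihood ratios of $f$ to $g$ in
$\cE^n_A$ and $\cG^n_A$, evaluated at $(X_i)$ and $(Y_i)$. We write
$\Lambda^{(1)}_i,\Lambda^{(2)}_i$ for the $i$-th factors of the first two
products; these also have mean one.

\subsection{Comparison of the likelihoods}

\begin{lemma}\label{lem:12}
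We have $\bE|\Lambda^{(1)}-\Lambda^{(2)}|\le C\sqrt{R_n}$, and for each $i$
\begin{equation}\label{eq:single}
\bigl\|(\Lambda^{(2)}_i)^{1/2}-1\bigr\|_2^2\le Cr^2\tau.
\end{equation}
\end{lemma}

\begin{proof}
Since $B_i(T_i)$ is the score of $X_i$, condition (R1) says that
\begin{equation}\label{eq:lin1}
\bigl\|(\Lambda^{(1)}_i)^{1/2}-1-\tfrac12h_iB_i(T_i)\bigr\|_2\le Cr^{1+\delta_1}.
\end{equation}
Next, $(\Lambda^{(2)}_i)^{1/2}=e^\zeta$ with
$\zeta=\frac12h_iB_i(S_i)-\frac14h_i^2S_i$. Let
$H=1+\tau^{-1/2}\max_{u\le\tau}|B_i(u)|$. By Brownian scaling and the reflection
principle, $H$ has a fixed law with Gaussian tails. As $r\sqrt\tau\le1$, we have
$|\zeta|\le r\sqrt\tau\,H\le H$. The inequality
$|e^\zeta-1-\zeta|\le\zeta^2e^{|\zeta|}$ now gives
\begin{equation}\label{eq:lin2}
\bigl\|(\Lambda^{(2)}_i)^{1/2}-1-\tfrac12h_iB_i(S_i)\bigr\|_2
\le r^2\tau\bigl(\|H^2e^H\|_2+\tfrac14\bigr)\le Cr^2\tau.
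\end{equation}
This implies \eqref{eq:single}, because $\|B_i(S_i)\|_2\le\sqrt\tau$. From
\eqref{eq:trunc}, \eqref{eq:lin1} and \eqref{eq:lin2},
\[
\sum_i\bigl\|(\Lambda^{(1)}_i)^{1/2}-(\Lambda^{(2)}_i)^{1/2}\bigr\|_2^2
\le Cn\bigl(r^{2+2\delta_1}+r^2\tau^{1-\delta_2}+r^4\tau^2\bigr)\le CR_n.
\]
The pairs $(\Lambda^{(1)}_i,\Lambda^{(2)}_i)$ are independent, so
\eqref{eq:hell} completes the proof.
\end{proof}

\begin{lemma}\label{lem:23}
We have $\bE|\Lambda^{(2)}-\Lambda^{(3)}|\le C\sqrt{R_n}$.
\end{lemma}

\begin{proof}
Let $d\bP^*=\Lambda^{(2)}d\bP$. By \eqref{eq:girsanov},
\begin{equation}\label{eq:kl}
\bigl(\bE|\Lambda^{(2)}-\Lambda^{(3)}|\bigr)^2\le\int_0^\tau\bE^*|U(u)-V(u)|^2\,du.
\end{equation}
Fix $u$ and omit it from the notation. We bound $|U-V|$ by Lemma
\ref{lem:rotation}.

The design points in a node of $\cD_{j-1}$ span an interval of length at most
$2^{2-j}$. Lemma \ref{lem:interp}, applied to $f-g$, therefore gives
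\begin{equation}\label{eq:omega}
\omega_j(h)^2\le C\min\{r^2,\ 2^{-j}r^{2-1/\beta}\},\qquad0\le j\le J.
\end{equation}
(For $j=0$ this follows from $r\le1$.)

The density $\Lambda^{(2)}$ is a product of functions of the individual paths
$B_i$. Hence under $\bP^*$ the $w_i$ are still independent Bernoulli variables,
with means $\nu^*_i=\bE[\Lambda^{(2)}_iw_i]$. For every node $D$,
\[
\bE^*\bigl(\sqrt{w(D)}-\sqrt{\nu^*(D)}\bigr)^2
\le\frac{\operatorname{Var}^*w(D)}{\nu^*(D)}\le1;
\]
the left side is zero if $\nu^*(D)=0$. Also
$\sqrt{\nu_i^*}=\|(\Lambda^{(2)}_i)^{1/2}w_i\|_2$ and $\sqrt{\nu_i}=\|w_i\|_2$.
The triangle inequality, first in $\R^D$ and then in $L^2(\bP)$, and
\eqref{eq:single} yield
\[
\bigl(\sqrt{\nu^*(D)}-\sqrt{\nu(D)}\bigr)^2
\le\sum_{i\in D}\bigl(\sqrt{\nu^*_i}-\sqrt{\nu_i}\bigr)^2\le C|D|\,r^2\tau.
\]
Consequently $\sum_{D\in\cD_j}\bE^*d_D^2\le C(2^j+nr^2\tau)$. Combining this with
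\eqref{eq:omega}, Lemma \ref{lem:rotation} and the Cauchy--Schwarz inequality, we
get
\begin{align*}
\bE^*|U-V|^2&\le C(J+1)\sum_{j=0}^J\omega_j(h)^2\,(2^j+nr^2\tau)\\
&\le C(\log n)^2\bigl(r^{2-1/\beta}+nr^4\tau\bigr).
\end{align*}
Finally $r^{2-1/\beta}=nr^4/q_n\le nr^4\tau$. So the right side of \eqref{eq:kl}
is at most $Cnr^4\tau^2(\log n)^2\le CR_n$.
\end{proof}

\begin{lemma}\label{lem:34}
We have $\bE|\Lambda^{(3)}-\Lambda^{(4)}|\le C\sqrt{R_n}$.
\end{lemma}

\begin{proof}
The two variables are the densities, relative to the standard normal law of $Z$,
of its shifts by $(h_i\sigma_i)$ and by $(\lambda_i)$. The relative entropy of
these shifts is $\frac12\sum_i(\lambda_i-h_i\sigma_i)^2$. By \eqref{eq:Gamma} and
\eqref{eq:trunc},
\[
(\lambda_i-h_i\sigma_i)^2\le Cr^{2+2\delta_1}+2r^2\bigl(I(\theta_i)-\sigma_i^2\bigr)
\le C\bigl(r^{2+2\delta_1}+r^2\tau^{1-\delta_2}\bigr).
\]
Sum over $i$ and apply Pinsker's inequality \eqref{eq:pinsker}.
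\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
The three lemmas give $\bE|\Lambda^{(1)}-\Lambda^{(4)}|\le C\sqrt{R_n}$,
uniformly in $g$ and $f$. The theorem follows from \eqref{eq:coupling} and
\eqref{eq:R}. \qed

\begin{remark}
Lemma \ref{lem:34} remains true with $\lambda_i=h_i\sqrt{I(\theta_i)}$. Thus the
same proof gives the heteroscedastic local approximation
$Y_i=h_i+I(\theta_i)^{-1/2}\varepsilon_i$ of \cite[Theorem 3.1]{GN}.
\end{remark}

\section{Proof of the global result}\label{sec:global}

Take $k=c_0+1$ in \eqref{eq:r}, with $c_0$ from (G1). By Lemma \ref{lem:interp}
the bounded set $\Sigma$ is equicontinuous, hence totally bounded in the supremum
norm. Fix a finite $1/n$-net $\mathcal N_n\subset\Sigma$. By a \emph{pilot} we
mean a sequence of estimators $\tilde f$ with values in $\mathcal N_n$ such that
the probability of $\|\tilde f-f\|_\infty>r_n$ tends to zero, uniformly in
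$f\in\Sigma$.

\begin{lemma}\label{lem:pilotE}
The experiments $\cE^n_{\ev}$ admit a pilot.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and $f_1(t)=f(2mt/n)$. Since $2m/n\le1$, we have
$f_1\in\Sigma$. Lemma \ref{lem:interp} gives $\|f_1-f\|_\infty\le Cn^{-1/2}$. The
observations with even indices have exactly the law $P^m_{f_1}$. Apply $\hat f_m$
from (G1) to them and round the result to $\mathcal N_n$. With probability
tending to one uniformly in $f$, the error is at most
$\gamma_m+Cn^{-1/2}+1/n=o(r_n)$.
\end{proof}

\begin{lemma}\label{lem:pilotG}
The experiments $\cG^n_{\od}$ admit a pilot.
\end{lemma}

\begin{proof}
For a vector $y$ indexed by the odd $i\le n$, let
\[
\|y\|_*=\max_F|F|^{-1/2}\Bigl|\sum_{i\in F}y_i\Bigr|,
\]
where $F$ runs over the nonempty sets of consecutive odd indices. Write
$\Gamma g$ for the vector $(\Gamma(g(i/n)))$, and let $\tilde f$ minimize
$\|Y-\Gamma g\|_*$ over $g\in\mathcal N_n$. There are at most $n^2$ sets $F$, so
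$\|\varepsilon\|_*\le3\sqrt{\log n}$ with probability at least $1-2n^{-5/2}$. On
this event, comparison with a point of the net within $1/n$ of $f$ gives
\begin{equation}\label{eq:upper}
\|\Gamma\tilde f-\Gamma f\|_*\le2\|\varepsilon\|_*+\sqrt{I_{\max}/n}\le7\sqrt{\log n}.
\end{equation}

Suppose that $\|\tilde f-f\|_\infty>r_n$. By Lemma \ref{lem:interp}, a point where
$|\tilde f-f|$ is maximal lies in an interval of length $cr_n^{1/\beta}$ on which
$\tilde f-f$ has constant sign and absolute value at least $r_n/2$. Since
$nr_n^{1/\beta}\to\infty$, this interval contains at least $cnr_n^{1/\beta}$
points $i/n$ with $i$ odd, after decreasing $c$. As $\Gamma'\ge\sqrt{I_{\min}}$,
it follows that
\[
\|\Gamma\tilde f-\Gamma f\|_*\ge c\,r_n\bigl(nr_n^{1/\beta}\bigr)^{1/2}
=c\sqrt{q_n}\ge c\log n.
\]
For large $n$ this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
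Let $\mathcal F^n=(F^n_f)_{f\in\Sigma}$ be any experiments that admit a pilot
$\tilde f$. We claim that
\begin{equation}\label{eq:swap}
\Delta(\mathcal F^n\otimes\cE^n_A,\ \mathcal F^n\otimes\cG^n_A)\to0.
\end{equation}
Let $P_f$ and $Q_f$ denote the laws in $\cE^n_A$ and $\cG^n_A$. By Theorem
\ref{thm:local}, for each $g\in\mathcal N_n$ there is a kernel $K_g$ with
$\|K_gP_f-Q_f\|_{\mathrm{TV}}\le Cn^{-\eta}$ whenever $\|f-g\|_\infty\le r_n$.
Given a pair of observations $(z,x)$, keep $z$ and apply $K_{\tilde f(z)}$ to $x$.
This is a Markov kernel because $\mathcal N_n$ is finite, and it does not depend
on $f$. By independence, the total variation distance between its output and
$F^n_f\otimes Q_f$ is at most
\[
\int\|K_{\tilde f(z)}P_f-Q_f\|_{\mathrm{TV}}\,F^n_f(dz)
\le Cn^{-\eta}+F^n_f\bigl(\|\tilde f-f\|_\infty>r_n\bigr).
\]
The right side tends to zero uniformly in $f$. Exchanging $P_f$ and $Q_f$ bounds
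the other deficiency, which proves \eqref{eq:swap}.

Use \eqref{eq:swap} first with $\mathcal F^n=\cE^n_{\ev}$ and then with
$\mathcal F^n=\cG^n_{\od}$, as Lemmas \ref{lem:pilotE} and \ref{lem:pilotG}
permit. It shows that consecutive terms of the list
\[
\cE^n=\cE^n_{\ev}\otimes\cE^n_{\od},\qquad
\cE^n_{\ev}\otimes\cG^n_{\od},\qquad
\cG^n_{\ev}\otimes\cG^n_{\od}=\cG^n
\]
are asymptotically equivalent. The triangle inequality completes the proof.
\end{proof}

\section{Appendix}

\subsection{Le Cam and Hellinger distances}

\textbf{a.} Suppose that $\cE=(P_f)$ and $\cG=(Q_f)$ have likelihood ratios
$\ell_f=dP_f/dP_g$ and $\ell'_f=dQ_f/dQ_g$ relative to a fixed parameter $g$. If
$(X,Y)$ is any coupling of $P_g$ and $Q_g$, then
\begin{equation}\label{eq:coupling}
\Delta(\cE,\cG)\le\sup_f\bE|\ell_f(X)-\ell'_f(Y)|.
\end{equation}
This bound is due to Le Cam; see \cite{LY} and \cite[Proposition 2.2]{N}. To
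prove it, let $K$ be the conditional law of $Y$ given $X$. Then
$KP_f(F)-Q_f(F)=\bE[(\ell_f(X)-\ell'_f(Y))\one_F(Y)]$ for each Borel set $F$. The
other direction is symmetric.

\textbf{b.} Let $(\Lambda_i,\Lambda'_i)$ be independent pairs of nonnegative
variables of mean one, with products $\Lambda$ and $\Lambda'$. Then
\begin{equation}\label{eq:hell}
\bigl(\bE|\Lambda-\Lambda'|\bigr)^2\le4\bigl\|\sqrt\Lambda-\sqrt{\Lambda'}\bigr\|_2^2
\le4\sum_i\bigl\|\sqrt{\Lambda_i}-\sqrt{\Lambda'_i}\bigr\|_2^2.
\end{equation}
The first step is the Cauchy--Schwarz inequality. The second is
$1-\prod a_i\le\sum(1-a_i)$ with $a_i=\bE\sqrt{\Lambda_i\Lambda'_i}\in[0,1]$.

\textbf{c.} For positive $\Lambda,\Lambda'$ of mean one, Pinsker's inequality
\cite[Section 2.4]{T} states that
\begin{equation}\label{eq:pinsker}
\bigl(\bE|\Lambda-\Lambda'|\bigr)^2\le2\,\bE\bigl[\Lambda\log(\Lambda/\Lambda')\bigr].
\end{equation}

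\subsection{Brownian motion}
We use the embedding theorem for a single random variable, in its non-randomized
form; see \cite{D} or the survey \cite{O}.

\begin{theorem}[Skorokhod embedding]\label{thm:sk}
Let $\xi$ have mean zero and finite variance, and let $B$ be a standard Brownian
motion. There is a stopping time $T$ for the filtration of $B$ such that $B(T)$
has the law of $\xi$ and $\bE T=\bE\xi^2$. For every $q\ge1$ it satisfies
$\bE T^q\le C_q\bE|\xi|^{2q}$, where $C_q$ depends on $q$ only.
\end{theorem}

The last assertion holds for any integrable embedding. Indeed, the martingale
$B(u\wedge T)$ is closed by $B(T)$, so the Burkholder--Davis--Gundy and Doob
inequalities give
$\bE T^q\le C\,\bE\sup_u|B(u\wedge T)|^{2q}\le C_q\bE|B(T)|^{2q}$.

Now let $B$ be a standard Brownian motion in $\R^m$, and let $U,V$ be bounded
predictable $\R^m$-valued processes on $[0,\tau]$. By Girsanov's theorem,
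\begin{equation}\label{eq:Exp}
\Exp(U)=\exp\Bigl(\int_0^\tau U\cdot dB-\frac12\int_0^\tau|U|^2du\Bigr)
\end{equation}
has mean one, and $B^*=B-\int_0^\cdot U\,du$ is a Brownian motion under
$d\bP^*=\Exp(U)\,d\bP$. Moreover
\[
\log\frac{\Exp(U)}{\Exp(V)}=\int_0^\tau(U-V)\cdot dB^*+\frac12\int_0^\tau|U-V|^2du.
\]
The stochastic integral has mean zero under $\bP^*$, so \eqref{eq:pinsker} gives
\begin{equation}\label{eq:girsanov}
\bigl(\bE|\Exp(U)-\Exp(V)|\bigr)^2\le\bE^*\int_0^\tau|U-V|^2du.
\end{equation}
For Girsanov's theorem, L\'evy's characterization and the martingale
inequalities, see \cite[Chapters II, IV and VIII]{RY}.

\subsection{An interpolation inequality}
The following is a standard inequality of Landau--Kolmogorov type.

\begin{lemma}\label{lem:interp}
Let $\beta>1/2$. There is $C=C(\beta,L)$ such that every
$d\in\mathcal H(\beta,2L)$ satisfies
\[
|d(t)-d(t')|\le C\|d\|_\infty^{1-1/(2\beta)}|t-t'|^{1/2},\qquad t,t'\in[0,1].
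\]
\end{lemma}

\begin{proof}
We first check that every $e\in\mathcal H(\beta,1)$ satisfies
$|e(x)-e(x')|\le C|x-x'|^{1/2}$. This is clear for $\beta\le1$. For $\beta>1$, let
$\pi$ be the Taylor polynomial of $e$ at $0$ of degree $\beta_0$. Integrating
$|e^{(\beta_0)}-\pi^{(\beta_0)}|\le1$ gives $\|e-\pi\|_\infty\le1$ and
$\|e'-\pi'\|_\infty\le1$. So $\|\pi\|_\infty\le2$. All norms on the polynomials of
degree at most $\beta_0$ are equivalent, whence $\|\pi'\|_\infty\le C$ and
$\|e'\|_\infty\le C+1$.

Now let $\rho=\|d\|_\infty>0$ and $\ell=(\rho/2L)^{1/\beta}\le1$. It suffices to
show that $|d(t)-d(t')|\le C\rho\,(|t-t'|/\ell)^{1/2}$. If $|t-t'|\ge\ell$, this
holds with $C=2$. Otherwise $t$ and $t'$ lie in an interval
$[a,a+\ell]\subset[0,1]$, and we apply the first paragraph to
$e(x)=d(a+\ell x)/\rho$, which belongs to $\mathcal H(\beta,1)$.
\end{proof}

\end{document}
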